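# $1/f$ Spectrum, Cauchy Law and Low-Frequency Cutoff in Intermittent Maps with Uniform Invariant Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-frequency spectrum of the intermittent maps of Shinkai and Aizawa, both in the ensemble and along a single orbit. For observables of bounded variation, we prove the $1/f$ law with its sharp logarithmic factor and its constant. We then find the limit law of the Fourier coefficients of an orbit of length $n$ at all low Fourier frequencies. There is a cutoff of order $(\ln n)^{1+1/\beta}/n$. The coefficients are independent and Gaussian above it and isotropic Cauchy below it, and at the cutoff they obey an explicit infinitely divisible law. The band-averaged spectrum of one orbit reproduces the $1/f$ law if and only if the band lies far above the cutoff. Below the cutoff it is flat, with a random height. The proofs use no independence approximation and cover every residence-time index $1\le\alpha<2$.

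**Keywords:** $1/f$ spectrum, intermittent maps, periodogram, 1-stable law, low-frequency cutoff, martingale

## 1. Introduction

Spectral fluctuations of $1/f$ type are a standard signature of slow dynamics, in dissipative intermittency [1] as well as in Hamiltonian chaos [2]. Shinkai and Aizawa [3] modelled Nekhoroshev stability by an interval map with an extremely flat indifferent fixed point, governed by a parameter $\beta>0$. Treating successive residence times as independent, they derived the estimate $S(\omega)=O(\omega^{-1}(-\ln\omega)^{-1/\beta})$ and a 1-stable law for time averages, each for one two-valued observable. Their spectrum is an ensemble average, so it does not tell us what is measured along one orbit.

Several parts of the theory of intermittency are now rigorous. Correlation bounds are available for general return times [4] and for Lebesgue-preserving factors of generalized baker's transformations [5]. Stable laws for time averages were proved in [6, 7]. Gottwald and Melbourne [8] established continuity of the spectrum away from $\omega=0$ for maps with nonsummable correlations. Gaussian limits for Fourier sums at fixed frequencies were proved in [9, 10].

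The closest work on frequencies tending to zero concerns stochastic models. For processes built from independent durations of tail index $1<\alpha<2$, Hsieh, Hurvich and Soulier [11] proved that Fourier coefficients are stable at low frequencies and Gaussian at high ones. Niemann, Kantz and Barkai [12] described the fluctuations of the spectrum for $\alpha<1$. Kononovicius and Kaulakys [13] found, by approximate calculation and simulation of a trapping model, a cutoff that is present in single records and disappears under averaging. The map of [3] lies at the boundary $\alpha=1$, and its residence times are dependent.

Our first aim is the sharp form of the $1/f$ law for the map itself (Theorem 1). Our main aim is the distribution of the spectrum at all low Fourier frequencies (Theorems 2 and 3), together with the exact condition under which one orbit displays the $1/f$ law (Theorem 4). To our knowledge, the laws at and below the cutoff for $\alpha=1$ have not been obtained before even for independent residence times. The same is true of the crossover law and the random band spectrum for $1<\alpha<2$.

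The method combines Gordin's martingale approximation [14], first-return operators as in Sarig [15], and Poisson convergence through conditional probabilities [16, 17]. The additional step is to make only the short excursions a martingale. This avoids the divergent centering terms of the case $\alpha=1$.

In §2 we describe the maps and derive the spectral density. Section 3 gives the limit laws, and §4 treats band averages along one orbit. Section 5 contains a summary and discussion. Auxiliary derivations are collected in three appendices.

## 2. The Model and its Statistical Features

### 2.1 Maps with a uniform invariant measure

Let $0<a<1$. Let $g$ be a convex $C^1$ function on $[0,1]$ with $g(0)=g'(0)=0$, $g(1)=1$ and $g'>0$ on $(0,1]$. Define

$$
T(x)=\begin{cases}x+(1-a)\,g(x/a),&0\le x<a,\\[2pt] x-a+a\,g^{-1}\!\left(\frac{x-a}{1-a}\right),&a\le x\le1.\end{cases}
$$

The choice made in [3] is

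$$
g(t)=t^{1+\beta}\exp(1-t^{-\beta}),\qquad \eta\equiv1+1/\beta. \tag{2.1}
$$

Put $h(t)=at+(1-a)g(t)$. The two branches send $at$ and $a+(1-a)g(t)$ to $h(t)$, so their inverses are

$$
\psi_0(x)=a\,h^{-1}(x),\qquad \psi_1(x)=a+x-\psi_0(x).
$$

Since $\psi_0'+\psi_1'=1$, Lebesgue measure is exactly invariant. Thus $T$ is the expanding factor of a generalized baker's transformation [5]. The function $p=\psi_0'$ is continuous and nonincreasing, with $p(0)=1$ and $0<p<1$ on $(0,1]$.

We also treat the symmetrized map $U$ of [3] on $[-1,1]$. Describe a point by its distance $x$ from the nearer endpoint and its sign $e$. Then

$$
U(x,e)=(Tx,e)\quad(x<a),\qquad U(x,e)=(T(1+a-x),-e)\quad(x>a).
$$

Its inverse branches are $(\psi_0x,e)$ and $(1+a-\psi_1x,-e)$, which we again call $\psi_0$ and $\psi_1$. Unless stated otherwise, everything below applies to both maps. We suppress $e$, write $T$ for the map, and ignore the countably many orbits that meet a branch endpoint. Normalized Lebesgue measure is denoted by $\mu$, and averages by $\langle\cdot\rangle$.

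The observable $v$ is real and of bounded variation, with $\int v\,d\mu=0$. Its one-sided limit at each indifferent fixed point is assumed to be $\varepsilon=\pm1$. For $T$, an affine change brings any observable of bounded variation with $v(0+)\ne\int v\,d\mu$ to this form. For $U$, the sign function used in [3] is included. With $x$ distributed according to $\mu$, the Fourier sum and the periodogram are

$$
F_n(\omega)=\sum_{k=0}^{n-1}v(T^kx)\,e^{-i\omega k},\qquad I_n(\omega)=\frac{|F_n(\omega)|^2}{n}.
$$

The Fourier frequencies are $\omega_j=2\pi j/n$, $j\ge1$.

### 2.2 Distribution of residence times

Let $x_\ell=\psi_0^\ell(1)$, so that $x_1=a$ and $x_\ell\downarrow0$. Put $\tau(\ell)=x_\ell-x_{\ell+1}$ and $\tau(t)=\tau(\lfloor t\rfloor)$. Our standing assumption is that

$$
\tau\ \text{is regularly varying with index }-\alpha,\qquad 1\le\alpha<2.
$$

For the function (2.1) this holds with $\alpha=1$. Indeed, Appendix A shows that

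$$
\tau(t)\sim\frac a\beta\,t^{-1}(\ln t)^{-\eta}. \tag{2.2}
$$

We use Karamata's theorem and Potter's bounds [18] freely, and write $\nu(d\xi)=\alpha\xi^{-\alpha-1}d\xi$ on $(0,\infty)$.

It is convenient to read orbits backwards. Let $(X_k)_{k\ge0}$ be the Markov chain with $X_0\sim\mu$ that moves from $x$ to $\psi_0x$ with probability $p(x)$, and to $\psi_1x$ otherwise. It is stationary and satisfies $X_k=TX_{k+1}$. Taking $x=X_n$ and $z=e^{i\omega}$, we have

$$
z^nF_n(\omega)=\sum_{k=1}^nz^kv(X_k).
$$

Let $Y=\{x\ge a\}$, and let $s_0<s_1<\cdots$ be the times $k\ge0$ with $X_k\in Y$. Put $Y_r=X_{s_r}$ and $m_r=s_r-s_{r-1}$. Given the history $\mathcal F_{r-1}$ up to time $s_{r-1}$, with $Y_{r-1}=y$, the events $m_r>\ell$ and $m_r=\ell$ have probabilities

$$
q_\ell(y)=\prod_{k<\ell}p(\psi_0^ky)=(\psi_0^\ell)'(y),\qquad \rho_\ell(y)=q_{\ell-1}(y)-q_\ell(y).
$$

In the second event, $Y_r=\chi_\ell y$ with $\chi_\ell=\psi_1\psi_0^{\ell-1}$. Note that $\int_Yq_\ell\,d\mu=\tau(\ell)$.

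Let $\mathcal B$ be the space of complex functions of bounded variation on $Y$, with norm $\|f\|=\sup|f|+\operatorname{Var}f$. Let $\mathcal B_0$ be its mean-zero subspace.

**Lemma 1.**

(a) $q_\ell\le C\tau(\ell)$, and $q_\ell/\tau(\ell)$ converges uniformly to a bounded function $H$, independent of $e$, with $\int_YH\,d\mu=1$.

(b) $\sum_\ell\ell\,\|\rho_\ell\|<\infty$.

(c) The operator $Rf=\sum_\ell\rho_\ell\,f\circ\chi_\ell$ preserves integrals over $Y$, and $1-R$ is invertible on $\mathcal B_0$. The map is ergodic.

The proof is in Appendix B. Part (a) and regular variation give, for $t\ge1$,

$$
\sum_{\ell\le t}\rho_\ell(y)\,\ell^2\le Ct^2\tau(t),\qquad \sum_{\ell>t}\rho_\ell(y)\le C\tau(t). \tag{2.3}
$$

They also give $q_{\lfloor\xi t\rfloor}(y)/\tau(t)\to H(y)\xi^{-\alpha}$. Hence, for each $\delta>0$,

$$
\frac1{\tau(t)}\sum_{\ell>\delta t}\rho_\ell(y)f(\ell/t)\to H(y)\int_\delta^\infty f\,d\nu\qquad(t\to\infty). \tag{2.4}
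$$

This convergence is uniform in $y$, and in $f$ from any bounded, locally equicontinuous family.

### 2.3 Decomposition into excursions

Let $\varepsilon(y)=\lim_kv(\psi_0^ky)$ and $L=\min(\ell,1/|\omega|)$. Define

$$
G_\omega(\ell)=\sum_{k=1}^\ell z^k,\qquad V_\omega(y,\ell)=\sum_{k=1}^{\ell-1}z^kv(\psi_0^ky)+z^\ell v(\chi_\ell y).
$$

The points $\psi_0^ky$ decrease with $k$, so summation by parts gives $|G_\omega|+|V_\omega|\le CL$ for $|\omega|\le1$. Apply the same argument to $v-\varepsilon$ on the terms $k>k_0$. The supremum and the variation of $v-\varepsilon$ on $(0,x_{k_0}]$ tend to zero as $k_0\to\infty$. Therefore $V_\omega=\varepsilon G_\omega+o(L)$ uniformly as $L\to\infty$.

**Lemma 2.** There are $\omega_*\in(0,1]$ and $M_*<\infty$ with the following property. For $|\omega|\le\omega_*$ and $M_*\le M\le\infty$, there exist $\gamma\in\mathbb C$ and $w\in\mathcal B_0$ such that

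$$
D(y,\ell)=V_\omega(y,\ell)-\gamma G_\omega(\ell)+z^\ell w(\chi_\ell y)-w(y)
$$

satisfies

$$
\sum_{\ell\le M}\rho_\ell(y)D(y,\ell)=0\qquad(y\in Y). \tag{2.5}
$$

The pair $(\gamma,w)$ is uniformly bounded and continuous in $\omega$. Moreover, uniformly in $y$,

$$
|D|\le CL,\qquad D=\varepsilon G_\omega+o(L)\quad\text{as }L\to\infty,\ M\to\infty. \tag{2.6}
$$

*Proof.* Equation (2.5) reads

$$
\sum_{\ell\le M}\rho_\ell\,\{\gamma G_\omega(\ell)+w-z^\ell w\circ\chi_\ell\}=\sum_{\ell\le M}\rho_\ell\,V_\omega(\cdot,\ell).
$$

Regard the left side as an operator $\mathbb C\times\mathcal B_0\to\mathcal B$. On each side, the $\ell$-th term is continuous in $\omega$ and has norm at most $C\ell\|\rho_\ell\|$. By Lemma 1(b), both sides are norm continuous in $\omega$, and they converge uniformly in $\omega$ as $M\to\infty$.

At $(\omega,M)=(0,\infty)$ the operator is

$$
(\gamma,w)\mapsto\gamma\sum_\ell\ell\rho_\ell+(1-R)w.
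$$

Since $\int_Y\sum_\ell\ell\rho_\ell\,d\mu=\sum_{\ell\ge0}\tau(\ell)=1$, Lemma 1(c) shows that it is invertible, and that $\gamma$ is the integral of the right side. That integral is

$$
\sum_{k\ge1}\int_Yq_k\,v\circ\psi_0^k\,d\mu+\int_YRv\,d\mu=\int v\,d\mu=0.
$$

Invertibility persists near $(0,\infty)$, with uniformly bounded inverse, and $\gamma\to0$ as $(\omega,M)\to(0,\infty)$. The estimates for $V_\omega$ now give (2.6). ∎

Let $N$ be the number of visits to $Y$ at times $0,\dots,n-1$, and put $D_r=D(Y_{r-1},m_r)$. The terms containing $w$ telescope, so

$$
z^nF_n(\omega)=\gamma G_\omega(n)+\sum_{r=1}^Nz^{s_{r-1}}D_r+\Delta_n, \tag{2.7}
$$

where

$$
\Delta_n=\Big(\sum_{k=1}^{s_0}-\sum_{k=n+1}^{s_N}\Big)z^k\{v(X_k)-\gamma\}+z^{s_0}w(Y_0)-z^{s_N}w(Y_N).
$$

Summation by parts gives

$$
|\Delta_n|\le C\min\{1+s_0+(s_N-n),\ 1/|\omega|\}. \tag{2.8}
$$

Three facts about (2.7) will be used repeatedly.

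- By stationarity, $s_N-n$ has the law of $s_0$. Thus $\Delta_n$ is bounded by a tight variable that does not depend on $\omega$ or $M$.
- At a Fourier frequency, $z^n=1$ and $G_\omega(n)=0$.
- Since $\{r\le N\}\in\mathcal F_{r-1}$, the terms with $m_r\le M$ form a martingale, by (2.5).

### 2.4 Power spectral density

Let $\varsigma$ be the spectral measure, defined by $\langle v\cdot v\circ T^k\rangle=\int_{-\pi}^\pi e^{ik\theta}\varsigma(d\theta)$. Put

$$
\kappa_\alpha=\int_0^\infty2(1-\cos\xi)\,\nu(d\xi)=\frac{\pi}{\Gamma(\alpha)\sin(\pi\alpha/2)}.
$$

**Theorem 1.** On $0<|\omega|<\omega_*$, the measure $\varsigma$ has a continuous density $S(\omega)/2\pi$, and

$$
S(\omega)\sim\kappa_\alpha\,\omega^{-2}\,\tau(1/\omega)\qquad(\omega\downarrow0). \tag{2.9}
$$

In particular, for the function (2.1),

$$
S(\omega)\sim\frac{\pi a}{\beta}\,\omega^{-1}(-\ln\omega)^{-1-1/\beta}. \tag{2.10}
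$$

Furthermore, $\langle I_n(\omega_j)\rangle/S(\omega_j)\to1$ whenever $j\to\infty$ and $j/n\to0$.

The formula of [3] that contains a sine factor has the order (2.10). The simplified estimate quoted in §1 is larger by one logarithm.

*Proof.* Take $M=\infty$ and define $S(\omega)=\int_Y\sum_\ell\rho_\ell|D|^2d\mu$. This is continuous for $\omega\ne0$, by dominated convergence. By orthogonality and stationarity, the martingale in (2.7) has second moment exactly $nS(\omega)$. The remaining terms are $O(1/|\omega|)$. Hence $\langle I_n\rangle\to S$ locally uniformly on $0<|\omega|\le\omega_*$. On the other hand,

$$
\langle I_n(\omega)\rangle=\int\Phi_n(\theta-\omega)\,\varsigma(d\theta),\qquad\Phi_n(\theta)=\frac{\sin^2(n\theta/2)}{n\sin^2(\theta/2)}, \tag{2.11}
$$

so $\langle I_n\rangle\,d\omega/2\pi\to\varsigma$ weakly. This identifies the density.

Let $t=1/\omega\to\infty$. By (2.3) and (2.6), the terms $\ell\le\delta t$ contribute at most $C\delta^{2-\alpha}t^2\tau(t)$ to $S$. For $\ell>\delta t$ we have $|D|^2=t^2\{2-2\cos(\ell/t)+o(1)\}$. Applying (2.4) and letting $\delta\to0$ proves (2.9).

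For the last claim, take $\omega=\omega_j$ and $\delta<1/2$, and split (2.11) into four regions.

- On $|\theta-\omega|\le\delta\omega$, the mass of $\Phi_n/2\pi$ tends to $1$, and $S(\theta)/S(\omega)=1+O(\delta)+o(1)$.
- On the rest of $\omega/2\le|\theta|<\omega_*$, the mass tends to $0$, and $S(\theta)\le CS(\omega)$.
- The region $|\theta|\ge\omega_*$ contributes $O(1/n)$.
- On $|\theta|<\omega/2$, the relation $n\omega\in2\pi\mathbb Z$ gives $\Phi_n(\theta-\omega)\le C|n\theta|^{1/2}/(n\omega^2)$. Karamata's theorem bounds this contribution by $Cj^{-1/2}S(\omega)$.

Letting $\delta\to0$ completes the proof. ∎

## 3. Distribution of Fourier Sums

The mean number of $r\le N$ with $m_r>t$ is $n\tau(t)$. The longest excursions therefore have length of order $b_n$, where $b_n$ is chosen so that $n\tau(b_n)\to1$. We call $1/b_n$ the *cutoff*. For the function (2.1),

$$
b_n\sim\frac a\beta\,n\,(\ln n)^{-\eta}. \tag{3.1}
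$$

In general $b_n=o(n)$, because $\tau$ is monotone and summable. The number of Fourier frequencies below the cutoff thus tends to infinity. From now on, all indices $j$ may depend on $n$.

### 3.1 Frequencies above the cutoff

**Theorem 2.** Let $j_1,\dots,j_d$ be distinct, each satisfying $\omega_j\to0$ and $\omega_jb_n\to\infty$. Then the variables $F_n(\omega_j)/\sqrt{nS(\omega_j)}$ converge jointly in distribution to independent standard complex Gaussian variables. In particular,

$$
\Pr\{I_n(\omega_j)>y\,S(\omega_j)\}\to e^{-y}\qquad(y\ge0).
$$

*Proof.* Use (2.7) with $M=\infty$. The term $\Delta_n$ is negligible. By (2.6) and (2.9), the normalized martingale increments are bounded by $C\{n\tau(1/\omega)\}^{-1/2}$, which tends to zero.

A martingale array with uniformly vanishing increments, whose summed conditional variances converge in probability to a constant, is asymptotically normal with that variance [19, Corollary 3.1]. By the Cramér–Wold device, it remains to compute the conditional covariances.

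Let $\omega\le\omega'$ be two of the frequencies, with corresponding $D,D'$ and $t=1/\omega$, $t'=1/\omega'$. Passing to a subsequence, assume that $t'/t$ converges. We claim that, uniformly in $y$,

$$
\frac{\sum_\ell\rho_\ell\,D\,\overline{D'}}{\sqrt{S(\omega)S(\omega')}}\to c_-H(y),\qquad
\frac{\sum_\ell\rho_\ell\,D\,D'}{\sqrt{S(\omega)S(\omega')}}\to c_+H(y) \tag{3.2}
$$

for some constants $c_\pm$, with $c_-=1$ if $\omega=\omega'$.

If $\lim t'/t>0$, this follows from (2.3), (2.4) and (2.6), exactly as (2.9) did. If $t'/t\to0$, put $s=\sqrt{tt'}$. Then

$$
\sum_{\ell\le s}\rho_\ell|D|^2\le Cs^2\tau(s)=o(S(\omega)),\qquad
\sum_{\ell>s}\rho_\ell|D'|^2\le Ct'^2\tau(s)=o(S(\omega')).
$$

The full sums are $O(S(\omega))$ and $O(S(\omega'))$, so the Cauchy–Schwarz inequality gives (3.2) with $c_\pm=0$.

Up to $o(1)$, the summed conditional covariances are therefore

$$
\frac{c_\pm}{n}\sum_{k=0}^{n-1}e^{i(\omega\pm\omega')k}\,(H1_Y)(X_k).
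$$

By Lemma 3 of Appendix C, we may replace $H1_Y$ by its mean $1$. The resulting expression vanishes unless $\omega=\omega'$ and the sign is minus, in which case it equals $1$. These are the covariances asserted. ∎

### 3.2 Frequencies at and below the cutoff

Let $\lambda$ be the law of $\varepsilon$ at a uniformly chosen indifferent fixed point. Let $\{(t_r,\varepsilon_r,\xi_r)\}$ be a Poisson process on $[0,1]\times\{\pm1\}\times(0,\infty)$ with intensity $dt\,d\lambda\,d\nu$. Define

$$
K_u(\xi)=\int_0^\xi e^{ius}ds,\qquad
Z_n(j)=\lim_{\delta\to0}\sum_{\xi_r>\delta}\varepsilon_r\,e^{2\pi ijt_r}K_{\omega_jb_n}(\xi_r). \tag{3.3}
$$

For $j\ge1$, the terms with $\delta'<\xi_r\le\delta$ have total mean zero and variance at most $\int_0^\delta\xi^2d\nu=C\delta^{2-\alpha}$. Hence the limit exists in probability, uniformly in $n$ and $j$.

**Theorem 3.** Let $j_1,\dots,j_d\ge1$, each with $\omega_jb_n$ bounded. Then the Lévy–Prokhorov distance between the joint law of the $F_n(\omega_j)/b_n$ and that of the $Z_n(j)$ tends to zero.

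If $\omega_jb_n\to u$, then for every $\zeta\in\mathbb C$,

$$
\big\langle e^{i\operatorname{Re}(\bar\zeta F_n(\omega_j))/b_n}\big\rangle\to
\begin{cases}
\exp\Big\{-\kappa_\alpha u^\alpha\displaystyle\sum_{k\ge1}k^\alpha J_k(|\zeta|/u)^2\Big\},&u>0,\\[10pt]
\exp\Big\{-\dfrac{\Gamma(1-\alpha/2)}{2^\alpha\,\Gamma(1+\alpha/2)}\,|\zeta|^\alpha\Big\},&u=0,
\end{cases} \tag{3.4}
$$

where the $J_k$ are Bessel functions. For $\alpha=1$ and $u=0$ the limit is $e^{-|\zeta|}$, the isotropic Cauchy law, and

$$
\Pr\{I_n(\omega_j)>y\,b_n^2/n\}\to(1+y)^{-1/2}\qquad(y\ge0). \tag{3.5}
$$

*Proof.* Fix $\delta>0$ and $u_*<\infty$, and use (2.7) with $M=\delta b_n$. We first show that, for all $j\ge1$ with $\omega_jb_n\le u_*$,

$$
\frac{F_n(\omega_j)}{b_n}=\sum_{r\le N,\ m_r>\delta b_n}\varepsilon(Y_{r-1})\,e^{2\pi ijs_{r-1}/n}\,K_{\omega_jb_n}\!\Big(\frac{m_r}{b_n}\Big)+E_j+E_j', \tag{3.6}
$$

where

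$$
\limsup_n\max_j\langle|E_j|^2\rangle\le C\delta^{2-\alpha},\qquad\max_j|E_j'|\to0\ \text{ in probability}. \tag{3.7}
$$

Let $b_nE_j$ be the martingale formed by the terms with $m_r\le\delta b_n$. By (2.3) and (2.6), $\langle|E_j|^2\rangle\le Cn\delta^2\tau(\delta b_n)$. This gives the first bound.

For the other terms, $L\ge b_n\min(\delta,1/u_*)\to\infty$. Also $G_\omega(\ell)=b_nK_{\omega b_n}(\ell/b_n)\{1+O(\omega)\}$. Hence (2.6) gives

$$
D_r=\varepsilon(Y_{r-1})\,b_nK_{\omega_jb_n}(m_r/b_n)+o(m_r),
$$

uniformly in $j$. Since $n\tau(\xi b_n)\to\xi^{-\alpha}$, both the number of these terms and the sum of their $m_r/b_n$ are tight. Together with (2.8), this proves (3.7).

Now apply Lemma 4 of Appendix C with

$$
1+f_n(t,\varepsilon,\xi)=\exp\Big\{i\operatorname{Re}\sum_{c=1}^d\bar\zeta_c\,\varepsilon\,e^{2\pi ij_ct}K_{\omega_{j_c}b_n}(\xi)\Big\}.
$$

Its hypotheses hold because $K_u$ is 1-Lipschitz and $j_c/n\to0$. It shows that the joint characteristic function of the sums in (3.6) differs by $o(1)$ from that of the truncated sums in (3.3). Let $\delta\to0$, using (3.7). The two sequences of laws in the theorem are then tight, and the difference of their characteristic functions tends to zero. This proves the first claim.

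Averaging over $t$ shows that $Z_n(j)$ has characteristic function

$$
\exp\Big\{-\int\big[1-J_0\big(|\zeta|\,|K_u(\xi)|\big)\big]\,\nu(d\xi)\Big\},\qquad u=\omega_jb_n.
$$

This is continuous in $u\ge0$ by dominated convergence, since $|K_u(\xi)|\le\xi$. For $u>0$ we have $|K_u(\xi)|=2|\sin(u\xi/2)|/u$. Neumann's addition formula gives

$$
1-J_0\big(2r\sin(\theta/2)\big)=\sum_{k\ge1}2J_k(r)^2(1-\cos k\theta),
$$

and termwise integration yields the first line of (3.4). For $u=0$ we have $K_0(\xi)=\xi$, and the constant in the second line is the standard integral $\int(1-J_0)\,d\nu$.

Finally, the planar law with characteristic function $e^{-|\zeta|}$ has density $(2\pi)^{-1}(1+|x|^2)^{-3/2}$. This gives (3.5). ∎

### 3.3 The zero frequency

The same decomposition gives the 1-stable law of [3] for the map itself. Laws of this type are classical [6, 20], and we record this one only to complete the picture. Define

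$$
A(M)=\int_Y\sum_{\ell\le M}\rho_\ell V_0\,d\mu\Big/\int_Y\sum_{\ell\le M}\rho_\ell\,\ell\,d\mu .
$$

The numerator tends to $0$ and the denominator to $1$. Integrating (2.5) at $\omega=0$ and using $\int_Y(Rw-w)\,d\mu=0$, we get $\gamma=A(M)+O(\tau(M))$. From (2.4) and $V_0=\varepsilon\ell+o(\ell)$, for $\delta<1$,

$$
\frac n{b_n}\{A(b_n)-A(\delta b_n)\}\to\int\varepsilon\,d\lambda\int_\delta^1\xi\,d\nu .
$$

Equations (3.6) and (3.7) hold for $j=0$ once $n\gamma$ is subtracted from $F_n(0)$. Apply Lemma 4 and let $\delta\to0$. It follows that $\{F_n(0)-nA(b_n)\}/b_n$ converges to the $\alpha$-stable law with characteristic function

$$
\exp\iint\big(e^{i\zeta\varepsilon\xi}-1-i\zeta\varepsilon\xi\,1_{\xi\le1}\big)\,d\lambda\,d\nu\qquad(\zeta\in\mathbb R).
$$

## 4. Spectrum of a Single Orbit

With only one orbit available, a spectrum is estimated by averaging the periodogram over neighbouring frequencies. Let $B_n$ be intervals of positive integers with $|B_n|\to\infty$. Suppose that, uniformly in $j\in B_n$,

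$$
\omega_j\to0,\qquad\omega_jb_n\to u\in[0,\infty].
$$

Define

$$
\bar I_n=\frac1{|B_n|}\sum_{j\in B_n}I_n(\omega_j),\qquad Q_n=\frac1{|B_n|}\sum_{j\in B_n}\frac{I_n(\omega_j)}{S(\omega_j)}.
$$

If $\min B_n\to\infty$, Theorem 1 gives $\langle Q_n\rangle\to1$ for every $u$. Individual orbits behave differently.

**Theorem 4.**

(a) If $u<\infty$, then, in distribution,

$$
\frac n{b_n^2}\,\bar I_n\to W(u)\equiv\sum_r\frac{4\sin^2(u\xi_r/2)}{u^2},\qquad W(0)\equiv\sum_r\xi_r^2. \tag{4.1}
$$

The convergence holds jointly for finitely many bands, with the same Poisson points $\xi_r$.

(b) $Q_n\to1$ in probability if and only if $u=\infty$. For $0<u<\infty$, $Q_n$ converges in distribution to the nondegenerate variable $u^{2-\alpha}W(u)/\kappa_\alpha$. For $u=0$, $Q_n\to0$ in probability.

*Proof.* (a) The square root of $n\bar I_n/b_n^2$ is the root mean square of (3.6) over $j\in B_n$. By Minkowski's inequality and (3.7), deleting $E_j$ and $E'_j$ changes it by an amount that vanishes in probability as $n\to\infty$ and then $\delta\to0$. Since $|K_u(\xi)-K_{u'}(\xi)|\le\xi^2|u-u'|$, we may also replace $K_{\omega_jb_n}$ by $K_u$.

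Expand the square of the remaining sum. Its diagonal part is $\sum|K_u(m_r/b_n)|^2$, taken over $r\le N$ with $m_r>\delta b_n$. Each off-diagonal term carries a factor

$$
\Big|\frac1{|B_n|}\sum_{j\in B_n}e^{2\pi ijt}\Big|\le\frac1{|B_n|\,|\sin\pi t|},\qquad t=\frac{s_{r-1}-s_{r'-1}}n .
$$

By Lemma 4, the points $(s_{r-1}/n,m_r/b_n)$ with $m_r>\delta b_n$ converge in distribution to the finite Poisson process $\{(t_r,\xi_r):\xi_r>\delta\}$. Its times are almost surely distinct modulo $1$. Hence the off-diagonal part vanishes in probability, and the diagonal part converges to $\sum_{\xi_r>\delta}|K_u(\xi_r)|^2$, jointly for all the bands. Letting $\delta\to0$ proves (4.1).

(b) By (2.9), $nS(\omega_j)/b_n^2$ tends, uniformly on $B_n$, to $\kappa_\alpha u^{\alpha-2}$ if $0<u<\infty$ and to $\infty$ if $u=0$. These two cases therefore follow from (a). For $u>0$, the variance of $W(u)$ is $\int|K_u|^4d\nu>0$.

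Now let $u=\infty$. Let $P_j$ be the squared modulus of the martingale in (2.7), with $M=\infty$, divided by $nS(\omega_j)$. Then $\langle P_j\rangle=1$ exactly.

The proof of Theorem 2 applies to arbitrary sequences $j\ne j'$ in $B_n$. So, for fixed $c$, the variables $\min(P_j,c)$ have means tending to $1-e^{-c}$ and pairwise covariances tending to zero, uniformly on $B_n$. Their average thus tends to $1-e^{-c}$ in $L^2$. The average of $P_j-\min(P_j,c)$ is nonnegative, and its mean tends to $e^{-c}$. Letting $c\to\infty$, the average of the $P_j$ tends to $1$ in $L^1$. Finally, (2.8) and Minkowski's inequality give $Q_n\to1$ in probability. ∎

In particular, any finitely many bands far below the cutoff have the same asymptotic height $W(0)\,b_n^2/n$. The Poisson formula gives $\langle e^{-sW(0)}\rangle=\exp\{-\Gamma(1-\alpha/2)s^{\alpha/2}\}$. For $\alpha=1$, the density of $W(0)$ is therefore

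$$
\tfrac12\,y^{-3/2}e^{-\pi/(4y)}\qquad(y>0). \tag{4.2}
$$

## 5. Summary and Discussion

For the maps of [3], the ensemble spectrum obeys (2.10). The spectrum of one orbit has three regimes, separated by the cutoff $1/b_n\sim(\beta/a)(\ln n)^\eta/n$.

| Frequency | Fourier coefficient | Band average along one orbit |
|---|---|---|
| $\omega b_n\to\infty$ | Gaussian | $S(\omega)$, deterministic |
| $\omega b_n\to u\in(0,\infty)$ | first law in (3.4) | $W(u)\,b_n^2/n$, random |
| $\omega b_n\to0$ | isotropic Cauchy | $W(0)\,b_n^2/n$, flat, with law (4.2) |

The $1/f$ spectrum and 1-stable fluctuations thus govern complementary frequency ranges. For $1\ll j\ll(\ln n)^\eta$, the mean of $I_n(\omega_j)/S(\omega_j)$ tends to $1$, while the ratio itself tends to $0$ in probability. In this range, the ensemble $1/f$ law is carried by a vanishing fraction of the orbits. This proves, for a deterministic system, an effect of the kind reported in [13]. The crossover law is analogous to the intermediate limit for superposed renewal processes [21], with the frequency playing the role of the number of sources.

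Our theorems give no rates of convergence. They also leave open the case of observables whose value at the fixed point equals their mean.

## Appendix A: Derivation of Eq. (2.2)

For the function (2.1), the derivative $g'(t)=\{\beta+(1+\beta)t^\beta\}\exp(1-t^{-\beta})$ is increasing. Hence $g$ satisfies the hypotheses of §2.1.

Put $y_\ell=x_\ell/a$ for $\ell\ge1$, and $c=(1-a)/a$. Then

$$
\tau(\ell)=(1-a)\,g(y_{\ell+1}),\qquad y_\ell-y_{\ell+1}=c\,g(y_{\ell+1}).
$$

Convexity gives $0\le g(y_\ell)-g(y_{\ell+1})\le c\,g'(y_\ell)\,g(y_{\ell+1})$, so $g(y_\ell)/g(y_{\ell+1})\to1$.

The function $\Lambda(t)=\exp(t^{-\beta}-1)/\beta$ satisfies $\Lambda'=-1/g$. By the mean value theorem, $\Lambda(y_{\ell+1})-\Lambda(y_\ell)\to c$. Thus $\Lambda(y_\ell)\sim c\ell$ and $y_\ell\sim(\ln\ell)^{-1/\beta}$. Substituting these into $g(t)=t^{1+\beta}/\{\beta\Lambda(t)\}$ gives (2.2).

## Appendix B: Proof of Lemma 1

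(a) For $y\in Y$ we have $x_{k+1}\le\psi_0^ky\le x_k$. Hence

$$
\frac{q_\ell(y)}{q_\ell(1)}=\prod_{k<\ell}\frac{p(\psi_0^ky)}{p(x_k)},\qquad1\le\frac{p(\psi_0^ky)}{p(x_k)}\le\frac{p(x_{k+1})}{p(x_k)}.
$$

The product of the upper bounds telescopes and converges to $1/p(1)$. So $q_\ell/q_\ell(1)$ stays in $[1,1/p(1)]$ and converges uniformly. Dividing by its integral over $Y$ proves (a).

(b) The function $\rho_\ell=q_{\ell-1}\,(1-p\circ\psi_0^{\ell-1})$ is a product of two nonnegative monotone functions. Their suprema are at most $q_{\ell-1}(1)/p(1)$ and $1-p(x_{\ell-1})$. Thus $\|\rho_\ell\|\le C\rho_\ell(1)$, and

$$
\sum_{\ell\ge1}\ell\rho_\ell(1)=\sum_{\ell\ge0}q_\ell(1)\le C\sum_{\ell\ge0}\tau(\ell)<\infty .
$$

(c) We have $|\chi_\ell'|=\rho_\ell$, and the sets $\chi_\ell Y$ tile $Y$. So $R$ is the transfer operator of the first-return map. It preserves integrals and constants.

Consider first the map $T$. Each $\chi_\ell$ is increasing, and $\chi_{\ell+1}Y$ lies to the left of $\chi_\ell Y$. Since $q_\ell$ is nonincreasing, the residence time decreases stochastically as $y$ increases. Hence $R$ preserves nondecreasing functions.

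The transition laws from $y=a$ and $y=1$ share the atom $\chi_1(a)=\chi_2(1)$, with weight at least $c=\min\{\rho_1(a),\rho_2(1)\}>0$. For nondecreasing $f$, this gives

$$
Rf(1)-Rf(a)\le(1-c)\{f(1)-f(a)\}.
$$

By the Jordan decomposition, $\operatorname{Var}Rf\le(1-c)\operatorname{Var}f$ for all real $f\in\mathcal B$. On $\mathcal B_0$ the variation is equivalent to the norm, so $R$ has spectral radius less than $1$ there.

For the map $U$, let $\tilde R$ be the operator just studied, preceded by the reflection $f(y)\mapsto f(1+a-y)$. It preserves constants and integrals, and it contracts variation in the same way. The operator $R$ of $U$ acts as $\tilde R$ on functions even in $e$, and as $-\tilde R$ on functions odd in $e$. Now $1-\tilde R$ is invertible on mean-zero functions, and $1+\tilde R$ is invertible on all functions of bounded variation. This proves invertibility for $U$.

In both cases, every $f\in\mathcal B_0$ has the form $(1-R)w$, so the Cesàro averages of $R^kf$ tend to zero. By density in $L^1$, the first-return map is ergodic. Almost every orbit visits $Y$, so the map itself is ergodic. ∎

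## Appendix C: Averaging and Poisson Limits

**Lemma 3.** Let $f$ be bounded and measurable. Let the numbers $a_{n,k}$ be uniformly bounded, with $\max_k|a_{n,k+1}-a_{n,k}|\to0$. Then

$$
\frac1n\sum_{k=0}^{n-1}a_{n,k}\{f(X_k)-\langle f\rangle\}\to0\quad\text{in }L^1.
$$

*Proof.* Cut the sum into blocks of fixed length $k_0$. On each block, $a_{n,k}$ is constant up to $o(1)$. By stationarity, the upper limit of the $L^1$ norm is at most

$$
C\Big\langle\Big|\frac1{k_0}\sum_{k<k_0}f(X_k)-\langle f\rangle\Big|\Big\rangle.
$$

By ergodicity, this tends to zero as $k_0\to\infty$. ∎

**Lemma 4.** Fix $\delta>0$. Let the functions $f_n(t,\varepsilon,\xi)$ satisfy $|1+f_n|\le1$, and be locally equicontinuous in $\xi\ge\delta$, uniformly in $n$ and $t$. Suppose that $f_n(t,\varepsilon,\xi)-f_n(t',\varepsilon,\xi)\to0$ uniformly for $|t-t'|\le1/n$ and bounded $\xi$. Put

$$
c_n=\int_0^1dt\int d\lambda\int_\delta^\infty f_n\,d\nu.
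$$

Then

$$
\Big\langle\prod_{r\le N,\ m_r>\delta b_n}\Big\{1+f_n\Big(\frac{s_{r-1}}n,\varepsilon(Y_{r-1}),\frac{m_r}{b_n}\Big)\Big\}\Big\rangle-e^{c_n}\to0 .
$$

Here $e^{c_n}$ is the mean of the same product over the Poisson points with $\xi_r>\delta$. Taking $1+f_n=e^{-f}$, with $f\ge0$ bounded and continuous, gives convergence of Laplace functionals. Hence the corresponding finite point processes converge in distribution.

*Proof.* We use the conditioning argument of [16, 17]. For $1\le r\le n$, let $\Xi_r$ be the $r$-th factor, with $\Xi_r=1$ if $r>N$ or $m_r\le\delta b_n$. Write $\langle\Xi_r\mid\mathcal F_{r-1}\rangle=1+\pi_r$.

By (2.3), $|\pi_r|\le C_\delta/n$. So, for large $n$, the product $\prod_r\Xi_r/(1+\pi_r)$ is uniformly bounded and has mean $1$. By (2.4),

$$
\sum_r\pi_r=\frac1n\sum_{k=0}^{n-1}(H1_Y)(X_k)\int_\delta^\infty f_n\big(k/n,\varepsilon(X_k),\xi\big)\,\nu(d\xi)+o(1).
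$$

Apply Lemma 3 separately for each value of $\varepsilon$. The integral of $H$ over the corresponding part of $Y$ is $\lambda(\{\varepsilon\})$, so $\sum_r\pi_r-c_n\to0$ in probability. Consequently $\prod_r(1+\pi_r)-e^{c_n}$ is bounded and tends to zero in probability. Multiplying it by $\prod_r\Xi_r/(1+\pi_r)$ and averaging proves the lemma. ∎
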